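\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAe}{\mathcal{A}^{\mathsf e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}

\title[A short proof of averaging for growth with memory]{A short proof of the averaging principle\\ for a growth model with memory}
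\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo, Groisman, Huang and Sidoravicius proved that a star-shaped domain, grown by small bumps at places chosen by a moving particle, follows an averaged differential equation. We give a short proof that uses neither a coupling nor a discretization of time. Once an explicit corrector is added to the boundary, the averaging step reduces to one martingale estimate and one application of Gronwall's inequality. The argument also removes the stopping time from the original statement and shows that one of its three assumptions is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A random walk that is pulled back into its own range, such as the origin-excited or the strongly once-reinforced walk, should move much faster than that range grows. The boundary of the range should then feel only the equilibrium law of the walker. Dembo, Groisman, Huang and Sidoravicius \cite{DGHS} made this precise for a continuum model of star-shaped growth. Their main result is an averaging principle, from which they derive a shape theorem. Dembo and Yang later treated more general domains, grown by a reflecting Brownian motion \cite{DY1}, and the fluctuations of a related model \cite{DY2}. On the lattice, Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} recently proved the shape theorem for the centrally excited walk. These works concern other models, and we know of no second proof of the averaging principle of \cite{DGHS}.

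The original proof follows Khasminskii's method \cite{Kh}. Time is cut into blocks of length $\ep\log^{1/3}(1/\ep)$, where $1/\ep$ is the jump rate. In each block the particle is coupled to a copy that moves in a frozen domain, and this copy drives an auxiliary boundary. The coupling is controlled by a Wasserstein estimate \cite{Pe} and the Poincar\'e inequality on the sphere. That step needs a lower bound on the hitting density, so the process is stopped when this bound fails.

We work with the original process alone. To the boundary $r$ we add a small term $\ep u(r,x)$, depending on the position $x$ of the particle, so that the drift of the sum is nearly the averaged drift. This is the perturbed test function method of Kurtz \cite{Ku} and of Papanicolaou, Stroock and Varadhan \cite{PSV}. Often $u$ is taken to solve a Poisson equation, as in stochastic approximation \cite{BMP} or in the infinite-dimensional averaging result of \cite{GT}, and the regularity of $u$ is then obtained from quantitative mixing (see \cite{CCGGR}). No mixing rate is assumed in \cite{DGHS}. We therefore use the approximate solution given by a finite time average, a device familiar from the mean ergodic theorem \cite[Chapter VIII]{Yo} and from martingale approximation \cite{GP}. Our observation is that the hypotheses of \cite{DGHS} make the frozen transition operator bounded on Lipschitz functions of the \emph{pair} $(r,x)$. The approximate solution is then automatically Lipschitz, and no estimate of its Lipschitz constant is required.

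We now recall the model. Fix $n\ge2$, let $\bS$ be the unit sphere of $\R^n$ with surface measure $\sigma$, and put $\omega_n=\sigma(\bS)$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\bS,\sigma)$ and $C_+$ for the set of strictly positive continuous functions on $\bS$. Each $r\in C_+$ is the radial function of a star-shaped domain of volume $\Leb(r)=\|r\|_n^n/n$.

The dynamics is given by two measurable rules. The hitting rule assigns a probability density $F(r,x,\cdot)\in C_+$ to each $(r,x)$ in an open set $\cD(F)\subset C_+\times\R^n$. The transportation rule is a map $H:C_+\times\bS\to\R^n$. So that the two can be iterated, it is assumed that for each $r\in C_+$ and $\sigma$-a.e.\ $\xi$,
\begin{equation}\label{compat}
(r',H(r,\xi))\in\cD(F)\qquad\text{for all } r'\in C_+\text{ with } r'\ge r.
\end{equation}

\begin{defn}\label{def:g}
For continuous functions $g_\eta:[-1,1]\to[0,\infty)$, $\eta>0$, set
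\[
(f\star g_\eta)(z)=\frac1{\omega_n}\int_\bS f(\theta)g_\eta(\langle z,\theta\rangle)\,d\sigma(\theta).
\]
The family $(g_\eta)$ is a \emph{local spherical approximate identity} if:
\begin{enumerate}
\item[(i)] $1\star g_\eta=1$, and every $f\in L^2$ satisfies $\|f\star g_\eta\|_2\le\|f\|_2$ and $\|f\star g_\eta-f\|_2\to0$ as $\eta\to0$;
\item[(ii)] $g_\eta(\langle z,\theta\rangle)=0$ when $|z-\theta|>2\eta$, and $\Lambda:=\sup_\eta\eta^{n-1}\|g_\eta\|_\infty<\infty$.
\end{enumerate}
\end{defn}

Fix such a family. For $\ep\in(0,1]$ and $(r,x)\in\cD(F)$, the bump in direction $\xi\in\bS$ is
\begin{equation}\label{bump}
\beta_\xi=\frac{\ep}{y_{r,x}}\,g_\eta(\langle\xi,\cdot\rangle),\quad\text{where}\quad
y_{r,x}=\omega_n\int_\bS r^{n-1}F(r,x,\cdot)\,d\sigma,\quad
\eta=\frac{\ep^{1/n}}{y_{r,x}^{1/(n-1)}}.
\end{equation}
The Markov process $X^\ep_t=(R^\ep_t,x^\ep_t)$ is right-continuous and moves only at the times $T_1<T_2<\cdots$ of an independent Poisson process of rate $1/\ep$. If its state just before $T_j$ is $(r,x)$, it draws an angle $\xi_j$ with density $F(r,x,\cdot)$ and jumps to $(r+\beta_{\xi_j},H(r,\xi_j))$. Thus its generator is
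\begin{equation}\label{gen}
\cL^\ep\Phi(r,x)=\frac1\ep\int_\bS\big[\Phi(r+\beta_\xi,H(r,\xi))-\Phi(r,x)\big]F(r,x,\xi)\,d\sigma(\xi).
\end{equation}
Taking $\Phi(r,x)=r$, we see that the drift of the boundary is
\[
b^\ep(r,x)=b(r,x)\star g_\eta,\qquad\text{where}\quad b(r,x)=\frac{\omega_n}{y_{r,x}}F(r,x,\cdot)
\]
and $\eta$ is as in \eqref{bump}. For fixed $r$, the \emph{frozen} process $(x^{1,r}_t)_{t\ge0}$ jumps at rate one from $x$ to $H(r,\xi)$, where $\xi$ has density $F(r,x,\cdot)$. With $\nu_r$ its invariant law, provided by Assumption (E) below, the averaged equation is
\begin{equation}\label{ode}
r_t=r_0+\int_0^t\ovl b(r_s)\,ds,\qquad \ovl b(r)=\int b(r,x)\,d\nu_r(x).
\end{equation}

The hypotheses of \cite{DGHS} involve the following sets, for $a\in(0,1)$ and $p\in\{2,\infty\}$:
\begin{align*}
\cA_p(a)&=\{r\in C_+:\ \min r\ge a,\ \|r\|_p\le1/a\},\\
\cAe_p(a)&=\{(r,x)\in\cD(F):\ r\in\cA_p(a),\ x\in H(r',\bS)\text{ for some }r'\in\cA_p(a),\ r'\le r\}.
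\end{align*}
By \eqref{compat}, if $r\le r'$ both lie in $\cA_p(a)$, then $(r',H(r,\xi))\in\cAe_p(a)$ for all $\xi$ outside a null set that depends only on $r$. We use this fact without further comment.

\begin{assumption}[L]
For each $a\in(0,1)$ there is $K=K(a)<\infty$ such that, whenever $(r,x),(r',x')\in\cAe_\infty(a)$ and $z,z'\in\bS$,
\begin{align}
\|F(r,x,\cdot)-F(r',x',\cdot)\|_2&\le K(\|r-r'\|_2+|x-x'|),\label{lipF}\\
|H(r,z)-H(r',z')|&\le K(\|r-r'\|_2+|z-z'|),\label{lipH}\\
\|\ovl b(r)-\ovl b(r')\|_p&\le K\|r-r'\|_p,\qquad p\in\{2,\infty\}.\label{lipb}
\end{align}
In addition,
\begin{equation}\label{Fbd}
\ovl F(a):=\sup\{F(r,x,\theta):(r,x)\in\cAe_2(a),\ \theta\in\bS\}<\infty.
\end{equation}
\end{assumption}

\begin{assumption}[E]
Each frozen process has a unique invariant probability measure $\nu_r$, and for each $a\in(0,1)$,
\begin{equation}\label{erg}
\lim_{\ell\to\infty}\ \sup_{(r,x)\in\cAe_\infty(a)}\E_x\Big\|\frac1\ell\int_0^\ell\big[b(r,x^{1,r}_s)-\ovl b(r)\big]ds\Big\|_2^2=0.
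\end{equation}
\end{assumption}

\begin{assumption}[C]
Let $\zeta^\ep(\delta)=\inf\{t>0:\|R^\ep_t\|_\infty>1/\delta\}$. For all $t\ge0$ and $\delta>0$, the quantity $\|(b^\ep-b)(X^\ep_{t\wedge\zeta^\ep(\delta)})\|_2$ tends to zero in probability as $\ep\to0$.
\end{assumption}

\begin{thm}[Averaging principle]\label{thm1}
Assume {\rm(L)}, {\rm(E)} and {\rm(C)}. Let $R_0^\ep=r_0\in C_+$, let $x_0^\ep$ be any point with $(r_0,x_0^\ep)\in\cD(F)$, and let $(r_t)$ be the solution of \eqref{ode}. Then, for all $T\in(0,\infty)$ and $\iota>0$,
\begin{equation}\label{main}
\lim_{\ep\to0}\P\Big(\sup_{0\le t\le T}\|R^\ep_t-r_t\|_2>\iota\Big)=0.
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.4]{DGHS}, where the supremum in \eqref{main} is taken only up to the first time that $\min_\theta F(X^\ep_t,\theta)$ falls below a fixed $\delta>0$. Assumption (E) is stated there uniformly over all time windows $[t_0,t_0+\ell]$; we need only $t_0=0$.
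\end{rmk}

The following proposition is proved in the appendix. Part (a) makes the statement of Theorem \ref{thm1} meaningful. It is taken, with its short proof, from \cite[Propositions 1.6(b) and 1.7]{DGHS}. Part (b) is a supplement, and is not used in the proof of Theorem \ref{thm1}.

\begin{ppn}\label{ppn}
Assume {\rm(L)} and {\rm(E)}.
\begin{enumerate}
\item[(a)] For each $r_0\in C_+$, equation \eqref{ode} has a unique solution in $C_+$. It exists for all $t\ge0$ and is nondecreasing in $t$.
\item[(b)] Theorem \ref{thm1} remains true without Assumption {\rm(C)}.
\end{enumerate}
\end{ppn}

The shape theorem \cite[Theorem 1.9]{DGHS} takes the unstopped convergence \eqref{main} as a hypothesis. We can now supply that hypothesis from (L) and (E).

\begin{assumption}[I]
For $c>0$ and $(r,x)\in\cD(F)$, we have $(cr,cx)\in\cD(F)$, $F(cr,cx,\cdot)=F(r,x,\cdot)$ and $H(cr,\cdot)=cH(r,\cdot)$.
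\end{assumption}

\begin{defn}
Let $\psi\in C_+$ have $\Leb(\psi)=1$. It is \emph{invariant} if $(1+t)^{1/n}\psi$ solves \eqref{ode}. It is \emph{attractive} for $\cC\subset C_+$ if $(\Leb(r_0)+t)^{-1/n}r_t\to\psi$ in $L^2$ as $t\to\infty$, for every $r_0\in\cC$.
\end{defn}

\begin{thm}[Shape theorem]\label{thm2}
Assume {\rm(L)}, {\rm(E)} and {\rm(I)}, and let $\iota>0$.
\begin{enumerate}
\item[(a)] If $\psi$ is invariant, $c>0$, $T<\infty$ and $R^1_0=(cN)^{1/n}\psi$, then
\[
\lim_{N\to\infty}\P\Big(\sup_{0\le t\le T}\big\|(N(c+t))^{-1/n}R^1_{tN}-\psi\big\|_2>\iota\Big)=0.
\]
\item[(b)] If $\psi$ is attractive for $\cC$, $r_0\in\cC$ and $R^1_0=N^{1/n}r_0$, then for all sufficiently large $t$,
\[
\lim_{N\to\infty}\P\Big(\big\|(N(\Leb(r_0)+t))^{-1/n}R^1_{tN}-\psi\big\|_2>\iota\Big)=0.
\]
\end{enumerate}
\end{thm}

Section \ref{sec:avg} contains the proof of Theorem \ref{thm1}, and Section \ref{sec:shape} the scaling argument that gives Theorem \ref{thm2}. No result of \cite{DGHS} is used without proof.

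\section{Proof of Theorem \ref{thm1}}\label{sec:avg}

We begin with the corrector. For $a\in(0,1)$, equip $\cS=\cAe_\infty(a)$ with the metric $\|r-r'\|_2+|x-x'|$. By \eqref{lipH} it has finite diameter, so Lipschitz maps on $\cS$ are bounded. Let $\cB$ be the Banach space of Lipschitz maps $u:\cS\to L^2$, with norm $\sup_\cS\|u\|_2+\Lip(u)$. One jump of the frozen process acts on such maps by
\[
Qu(r,x)=\int_\bS u(r,H(r,\xi))F(r,x,\xi)\,d\sigma(\xi).
\]

\begin{lem}[corrector]\label{lem:corr}
For every $\gamma>0$ there is $u\in\cB$ such that
\[
\|b(r,x)+Qu(r,x)-u(r,x)-\ovl b(r)\|_2\le\gamma\qquad\text{for all }(r,x)\in\cS.
\]
\end{lem}

\begin{proof}
The maps $(r,x)\mapsto r^{n-1}$ and $(r,x)\mapsto F(r,x,\cdot)$ belong to $\cB$, because $r\le1/a$ and \eqref{lipF} holds. Their inner product $y_{r,x}/\omega_n$ is therefore Lipschitz, and it is at least $a^{n-1}$. Hence $b\in\cB$, and $f:=b-\ovl b\in\cB$ by \eqref{lipb}.

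For $v\in\cB$ we have $\sup_\cS\|Qv\|_2\le\sup_\cS\|v\|_2$, and \eqref{lipH} gives
\begin{align*}
\|Qv(r,x)-Qv(r',x')\|_2\le{}&(1+K)\Lip(v)\,\|r-r'\|_2\\
&+\sup_\cS\|v\|_2\,\|F(r,x,\cdot)-F(r',x',\cdot)\|_1.
\end{align*}
By \eqref{lipF} and $\|\cdot\|_1\le\omega_n^{1/2}\|\cdot\|_2$, the operator $Q$ is thus bounded on $\cB$. We may therefore define, for $\ell>0$,
\begin{equation}\label{def:u}
P_s=e^{s(Q-I)},\qquad u=\int_0^\ell\Big(1-\frac s\ell\Big)P_sf\,ds\ \in\cB.
\end{equation}
Since $(Q-I)P_sf=\frac{d}{ds}P_sf$, integration by parts yields
\[
f+Qu-u=\frac1\ell\int_0^\ell P_sf\,ds.
\]
Conditioning on the number of jumps shows that $P_sf(r,x)=\E_xf(r,x^{1,r}_s)$. By Jensen's inequality and \eqref{erg}, the right side tends to zero in $L^2$ as $\ell\to\infty$, uniformly on $\cS$. Take $\ell$ large.
\end{proof}

From now on $r_0$ and $T$ are fixed, we write $h=\ep^{1/n}\le1$, and we drop the superscript $\ep$ from the process. Constants $c,C$ may depend on the model, on $r_0$ and on $T$, but not on $\ep$.

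If $r\ge r_0$, then $y_{r,x}\ge\omega_n(\min r_0)^{n-1}$, so $2\eta\le ch$ in \eqref{bump} for a fixed constant $c$. Also $\ep/y_{r,x}=h\eta^{n-1}$. Definition \ref{def:g}(ii) then gives
\begin{equation}\label{small}
0\le\beta_\xi\le\Lambda h,\qquad \beta_\xi(\theta)=0\ \text{ if }|\theta-\xi|>ch,\qquad \|\beta_\xi\|_2^2\le Ch^{n+1}=C\ep h.
\end{equation}
Since $R_t$ is nondecreasing, almost surely, for $p\in\{2,\infty\}$ and $a\in(0,1)$ with $a\le\min r_0$,
\begin{equation}\label{inside}
t\ge T_1\ \text{ and }\ \|R_t\|_p\le1/a\quad\Longrightarrow\quad X_t\in\cAe_p(a).
\end{equation}
To use Lemma \ref{lem:corr} we need a bound on $\|R_t\|_\infty$, whereas the convergence we seek is in $L^2$. As in \cite[Proposition 1.6(e)]{DGHS}, we show that no tall spike forms before the time
\[
\kappa=T\wedge\inf\{t\ge0:\|R_t\|_2>1+\|r_T\|_2\}.
\]

\begin{lem}\label{lem:height}
There is a constant $B\ge\|r_0\|_\infty$ such that $\P(\|R_\kappa\|_\infty>B)\to0$ as $\ep\to0$.
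\end{lem}

This is a union bound, which we give after the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\tau=\kappa\wedge\zeta^\ep(1/B)$ and $D_t=\|R_t-r_t\|_2$. It suffices to show that
\begin{equation}\label{goal}
\lim_{\ep\to0}\E\sup_{t\le\tau}D_t=0.
\end{equation}
Indeed, $\P(\tau=\kappa)\to1$ by Lemma \ref{lem:height}, and $\kappa<T$ forces $D_\kappa>1$ because $r_\kappa\le r_T$. So \eqref{goal} gives $\P(\tau=T)\to1$, and then \eqref{main}.

Choose $a\in(0,1)$ with $a\le\min r_0$ and $1/a\ge\max\{B+\Lambda,\|r_T\|_\infty\}$, and let $\cS=\cAe_\infty(a)$ and $K=K(a)$. By \eqref{small} and \eqref{inside}, we have $R_t,r_t\in\cA_\infty(a)$ for $t\le\tau$, and $X_t\in\cS$ for $T_1\le t\le\tau$. Fix $\gamma>0$, take $u$ from Lemma \ref{lem:corr}, and set
\[
\Phi(r,x)=r+\ep\,u(r,x).
\]
We write $C_u$ for constants that may also depend on $u$.

\smallskip
\emph{The drift.} Let $(r,x)=X_s$ with $T_1\le s<\tau$. Then $\|r\|_\infty\le B$, so for a.e.\ $\xi$ both $(r,H(r,\xi))$ and $(r+\beta_\xi,H(r,\xi))$ lie in $\cS$. By \eqref{gen},
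\begin{align*}
\cL^\ep\Phi(r,x)={}&(b^\ep+Qu-u)(r,x)\\
&+\int_\bS\big[u(r+\beta_\xi,H(r,\xi))-u(r,H(r,\xi))\big]F(r,x,\xi)\,d\sigma(\xi).
\end{align*}
The integral has norm at most $C_uh$, by \eqref{small} and the Lipschitz property of $u$. Hence
\begin{equation}\label{drift}
\|\cL^\ep\Phi(X_s)-\ovl b(R_s)\|_2\le\gamma+C_uh+\|(b^\ep-b)(X_s)\|_2.
\end{equation}

\emph{The noise.} Let $M_t$ be the compensated sum of the jumps of $\Phi(X)$ during $(T_1,t\wedge\tau]$. That is, $M_t=0$ if $t\wedge\tau\le T_1$, and otherwise
\[
M_t=\Phi(X_{t\wedge\tau})-\Phi(X_{T_1})-\int_{T_1}^{t\wedge\tau}\cL^\ep\Phi(X_s)\,ds.
\]
(We start at $T_1$ because $X_0$ need not lie in $\cS$.) This is an $L^2$-valued martingale, and $\E\|M_T\|_2^2$ is the expected sum of the squared norms of its jumps, by the usual isometry applied in each coordinate of an orthonormal basis. By \eqref{small}, each squared norm is at most $C\ep h+C_u\ep^2\le C_u\ep h$. The expected number of jumps is at most $T/\ep$, so Doob's inequality gives
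\begin{equation}\label{noise}
\E\sup_{t\le T}\|M_t\|_2^2\le C_uh.
\end{equation}

\emph{Comparison with the averaged equation.} For $t\le T_1\wedge\tau$ we have $D_t\le C(h+T_1)$. For $T_1\le t\le\tau$, the definition of $M$ and \eqref{ode} give
\begin{align*}
R_t-r_t={}&(R_{T_1}-r_{T_1})-\ep\big[u(X_t)-u(X_{T_1})\big]+M_t\\
&+\int_{T_1}^t\big[\cL^\ep\Phi(X_s)-\ovl b(R_s)\big]ds+\int_{T_1}^t\big[\ovl b(R_s)-\ovl b(r_s)\big]ds.
\end{align*}
Using \eqref{drift} and \eqref{lipb}, we obtain for all $t\le\tau$
\begin{equation}\label{gron}
D_t\le Z+\int_{T_1\wedge t}^t\|(b^\ep-b)(X_s)\|_2\,ds+K\int_0^tD_s\,ds,
\end{equation}
where $Z=\gamma T+CT_1+C_uh+\sup_{t\le T}\|M_t\|_2$. By \eqref{noise} and $\E T_1=\ep$, we have $\E Z\to\gamma T$ as $\ep\to0$. For $T_1\le s<\tau$, the first integrand in \eqref{gron} is at most $2\sup_\cS\|b\|_2$, and $X_s=X_{s\wedge\zeta^\ep(1/B)}$. By (C) and bounded convergence, the mean of the first integral at $t=\tau$ thus tends to zero. Applying Gronwall's inequality to \eqref{gron} path by path, we conclude that
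\[
\limsup_{\ep\to0}\E\sup_{t\le\tau}D_t\le\gamma Te^{KT}.
\]
Neither $\tau$ nor $K$ depends on $\gamma$, so letting $\gamma\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:height}]
Let $a_0=\min\{\min r_0,\,(1+\|r_T\|_2)^{-1}\}$, and for $1\le i<j$ set
\[
A_{ij}=\big\{\|R_{T_{j-1}}\|_2\le1/a_0,\ |\xi_j-\xi_i|\le2ch\big\}.
\]
By \eqref{inside} and \eqref{Fbd}, the conditional probability of $A_{ij}$ given $\xi_1,\dots,\xi_{j-1}$ is at most $q:=Ch^{n-1}$. Put $N=\lceil2T/\ep\rceil$ and $m=\lceil e^2Nq\rceil$, which are of order $h^{-n}$ and $h^{-1}$ respectively.

Suppose that among the first $N$ bumps there are $m+1$ that are added by time $\kappa$ and are positive at a common point of $\bS$. If $i<j_1<\dots<j_m$ are their indices, then $A_{ij_1},\dots,A_{ij_m}$ all occur, by \eqref{small}. By successive conditioning and a sum over the indices, this has probability at most
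\[
N\binom Nm q^m\le N\Big(\frac{eNq}{m}\Big)^m\le Ne^{-m}\longrightarrow0.
\]
The probability of more than $N$ jumps in $[0,T]$ also tends to zero, by Chebyshev's inequality. Outside these two events, $\|R_\kappa\|_\infty\le\|r_0\|_\infty+\Lambda hm$, and $hm$ is bounded uniformly in $\ep\in(0,1]$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:shape}

We follow the scaling argument of \cite[Section 3]{DGHS}. Assumption (I) gives $y_{cr,cx}=c^{n-1}y_{r,x}$ for all $c>0$. Let $\ep=1/N$ and $h=\ep^{1/n}$. By \eqref{bump}, the bump at the state $(hr,hx)$ with parameter $\ep$ is $h$ times the bump at $(r,x)$ with parameter $1$. The angle has the same law at both states, and $H(hr,\xi)=hH(r,\xi)$. Hence $(hX^1_{tN})_{t\ge0}$ is a copy of $X^\ep$. If $R^1_0=N^{1/n}r_0$, Theorem \ref{thm1} and Proposition \ref{ppn}(b) therefore give
\begin{equation}\label{scaled}
\sup_{t\le T}\big\|N^{-1/n}R^1_{tN}-r_t\big\|_2\longrightarrow0\quad\text{in probability as }N\to\infty.
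\end{equation}
Part (b) follows for every $t$ such that $\|(\Leb(r_0)+t)^{-1/n}r_t-\psi\|_2<\iota$.

For part (a), note that $x\mapsto cx$ carries the frozen process in $r$ to the frozen process in $cr$. By uniqueness it carries $\nu_r$ to $\nu_{cr}$, and so $\ovl b(cr)=c^{1-n}\,\ovl b(r)$. Consequently $c^{1/n}r_{t/c}$ solves \eqref{ode} whenever $r_t$ does. For invariant $\psi$, the solution starting from $c^{1/n}\psi$ is thus $(c+t)^{1/n}\psi$, and \eqref{scaled} gives the claim. \qed

\appendix
\section{}

\begin{proof}[Proof of Proposition \ref{ppn}]
(a) Let $r\in\cA_2(a)$. Being invariant under one frozen jump, $\nu_r$ is carried by points $x$ with $(r,x)\in\cAe_2(a)$. At such points $0\le b(r,x)\le a^{1-n}\ovl F(a)$. Hence $\ovl b(r)$ is a continuous function on $\bS$, by dominated convergence, and
\begin{equation}\label{speed}
0\le\ovl b(r)\le a^{1-n}\ovl F(a),\qquad r\in\cA_2(a).
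\end{equation}
By \eqref{lipb} with $p=\infty$, the vector field $\ovl b$ is locally Lipschitz on the open subset $C_+$ of $C(\bS)$. Picard's theorem gives a unique maximal solution, which is nondecreasing by \eqref{speed}.

Since $\int r^{n-1}b(r,x)\,d\sigma=1$, this solution satisfies $\|r_t\|_n^n=\|r_0\|_n^n+nt$. As $n\ge2$, on bounded time intervals it stays in some $\cA_2(a)$, where its speed is bounded by \eqref{speed}. If its lifetime were finite, it would thus converge uniformly to an element of $C_+$ and could be continued. So it is global.

\smallskip
(b) We keep the notation of the proof of Theorem \ref{thm1}, in which (C) served only to bound the first integral in \eqref{gron}. Write $d$ for the metric $\|r-r'\|_2+|x-x'|$ on $L^2\times\R^n$ and $L$ for the Lipschitz constant of $b$ on $\cS$. By Definition \ref{def:g}(i), the functions
\[
\varphi_\ep(z)=\sup_{0<\eta\le ch}\|b(z)\star g_\eta-b(z)\|_2,\qquad z\in\cS,
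\]
are $2L$-Lipschitz and tend to zero pointwise as $\ep\to0$.

Choose $\rho$ such that $|x|\le\rho$ for all $(r,x)\in\cS$. The set $\{(r_t,x):t\le T,\ |x|\le\rho\}$ is compact, so it has a finite $\gamma$-net $w_1,\dots,w_J$. Pick $z_j\in\cS$ with $d(z_j,w_j)\le d(w_j,\cS)+\gamma$. If $T_1\le s<\tau$, some $w_j$ is within $\gamma$ of $(r_s,x_s)$. Since $X_s\in\cS$, for this $j$ we have
\[
d(X_s,z_j)\le2d(X_s,w_j)+\gamma\le2D_s+3\gamma.
\]
Once $\ep$ is so small that $\max_j\varphi_\ep(z_j)\le\gamma$, it follows that
\[
\|(b^\ep-b)(X_s)\|_2\le\varphi_\ep(X_s)\le4LD_s+(6L+1)\gamma.
\]
Inserting this into \eqref{gron} and applying Gronwall's inequality, we get
\[
\limsup_{\ep\to0}\E\sup_{t\le\tau}D_t\le(6L+2)\gamma T\,e^{(K+4L)T}.
\]
As $L$ does not depend on $\gamma$, this again proves \eqref{goal}.
\end{proof}

\end{document}
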